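\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\arccot}{arccot}
\begin{document}

\title{\textbf{On the global solutions of an avatar\\ of the sine-Gordon equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An integrable generalized short pulse equation of Hone, Novikov and Wang is known to be related to the sine-Gordon equation locally and in complex variables. For the real form studied by Sakovich [arXiv:1703.04678], we replace this relation by a real bijection which describes all global solutions, and we find a necessary and sufficient condition for wave breaking. For the other real form, the same condition forces breaking on the line, and it is an exact criterion up to a sharp energy threshold.
\end{abstract}

\section{Introduction}

The subject of this paper is the nonlinear equation
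\begin{equation}
u_{xt} = 1 + u - u^2 u_{xx} - u u_x^2 . \label{e1}
\end{equation}
We prove that its real global solutions are in one-to-one correspondence with real solutions of a sinh-Gordon equation, and we determine exactly which decaying or periodic initial profiles generate them.

The equation \eqref{e1} comes from the classification by Hone, Novikov and Wang \cite{HNW}, whose list contains the integrable equation
\begin{equation}
u_{xt} = u + \alpha \left( 2 u u_{xx} + u_x^2 \right) + \beta \left( u^2 u_{xx} + u u_x^2 \right) . \label{e2}
\end{equation}
For real $\alpha \ne 0$ and $\beta$, real scalings reduce it to
\begin{equation}
u_{xt} = u + ( 2u + \beta u^2 ) u_{xx} + ( 1 + \beta u ) u_x^2 , \qquad \beta = -1 , 0 , 1 . \label{e3}
\end{equation}
A function $u(x,t)$ satisfies \eqref{e3} with $\beta = -1$ if and only if $u(x-t,t) - 1$ satisfies \eqref{e1}. It was observed in \cite{HNW} that the quantity
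\begin{equation}
m = ( 1 + \beta u_x^2 )^2 + 4 u_{xx} \label{e4}
\end{equation}
is transported like the momentum of the Camassa--Holm equation.

Sakovich \cite{S} transformed \eqref{e1} to the sine-Gordon equation. Another such link is given in \cite{HNW}, and Matsuno \cite{Ma} obtained cusp solitons and breathers in parametric form. These transformations are local, and they use a coordinate which degenerates at the zeros of $m$. The one in \cite{S} is complex and leaves out some special solutions. Its inversion contains a free constant of a B\"{a}cklund transformation and produces a parametric curve, which need not be the graph of a smooth real function. Thus it does not tell which solutions of \eqref{e1} exist for all time.

The Cauchy problem has been studied mainly for $\beta = 0$. In that case, Li and Yin \cite{LY} studied local solvability and blow-up on the circle. Ye and Yin \cite{YY} obtained global periodic solutions from the preservation of the sign of $m$, and extended this to some other periodic second-order equations. Dong and Li \cite{DL} studied global solutions and blow-up on the line and the circle. The idea that the sign of $m$ can prevent breaking is therefore not ours. We keep the case $\beta = 0$ because it needs no extra work, and claim no priority for it. For related equations, global existence was derived from transformations to Klein--Gordon equations in \cite{PS,GP}. An exact sign criterion of breaking was found by McKean \cite{Mc} for the Camassa--Holm equation, and one was proposed in \cite{GHJ} for the reduced Ostrovsky equation.

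The global correspondence is constructed in Section~\ref{s2}, with no assumption of decay, periodicity or nonvanishing of $m$. In Section~\ref{s3}, we solve the Cauchy problem and prove that a solution of \eqref{e1} breaks if and only if $m$ is initially negative somewhere. Section~\ref{s4} deals with continuation after breaking and with the case $\beta = 1$. Section~\ref{s5} lists what remains open.

\section{Transformation} \label{s2}

By a \emph{solution} of \eqref{e1} or \eqref{e3} we mean a real continuous function $u$, with $u_x \in C^1$, which satisfies the equation with $u_{xt} = (u_x)_t$. A \emph{strip} is a set $\R \times [0,T]$. A solution is \emph{global} if it is defined on $\R \times [0,\infty)$ and bounded on every strip.

Let $u$ be a bounded solution of \eqref{e3} on a strip. We introduce the characteristics $x(y,t)$ by
\begin{equation}
x_t = - 2v - \beta v^2 , \qquad v(y,t) = u(x(y,t),t) , \label{e5}
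\end{equation}
where $x(\cdot,0)$ is any increasing $C^2$ diffeomorphism of $\R$. Since $u$ is bounded, $x(\cdot,t)$ is such a diffeomorphism for every $t$. As Lenells \cite{L} did for the Hunter--Saxton equation, we take the square root of the Jacobian:
\begin{equation}
b = \sqrt{x_y} , \qquad a = b w , \qquad w = u_x . \label{e6}
\end{equation}
The equation \eqref{e3} says that $w_t = v + (1+\beta v) w^2$ at fixed $y$. Together with the $y$-derivative of \eqref{e5}, this gives the polynomial system
\begin{equation}
a_t = v b , \qquad b_t = - ( 1 + \beta v ) a , \qquad v_y = a b . \label{e7}
\end{equation}
Conversely, let $v$ be continuous, let $a,b \in C^1$, and let \eqref{e7} hold. Then the equations $x_y = b^2$ and $x_t = -2v - \beta v^2$ are compatible, and they give a solution $u = v$ of \eqref{e3} where $b > 0$.

The first two equations of \eqref{e7} are linear ordinary differential equations whose coefficients are $C^1$ in $y$, so they may be differentiated in $y$. For
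\[
E = b^2 + \beta a^2 , \qquad W = a_y b - a b_y = b^2 w_y = b^4 u_{xx} ,
\]
we get $E_t = -2ab$ and $W_t = abE$. Hence
\begin{equation}
M = E^2 + 4W = m x_y^2 \label{e8}
\end{equation}
depends on $y$ only. For $\beta = -1$, it is four times the function $f(y)$ of \cite{S}.

Let $\gamma = 1, 0, i$ for $\beta = -1, 0, 1$, respectively, and put
\begin{equation}
P = b + \gamma a , \qquad e^q = P^2 = ( 1 + \gamma u_x )^2 x_y . \label{e9}
\end{equation}
We have $P_t = \gamma v P - a$ and $E = P (b - \gamma a)$. Where $P \ne 0$, we also have $(a/P)_y = W/P^2$. Therefore
\[
q_t = 2 \gamma v - \frac{2a}{P} , \qquad
(q_t)_y = 2 \gamma ab + \frac{(b - \gamma a)^2}{2} - \frac{M}{2P^2} ,
\]
that is,
\begin{equation}
q_{yt} = \tfrac12 \left( e^q - M(y) e^{-q} \right) . \label{e10}
\end{equation}
In equations of this type, $q_{yt}$ means $(q_t)_y$, and $q$, $q_t$, $q_{yt}$ are required to be continuous. The zeros of $M$ cause no difficulty in \eqref{e10}. On an interval where $M = 0$, it is the Liouville equation. On an interval where $M \ne 0$, the substitution
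\begin{equation}
dY = \sqrt{|M|} \, dy , \qquad p = q - \tfrac12 \log |M| \label{e11}
\end{equation}
gives $p_{Yt} = \sinh p$ if $M > 0$, and $p_{Yt} = \cosh p$ if $M < 0$.

These two real forms of the sine-Gordon equation behave differently in the large. Suppose that a real function $p$ satisfies $p_{Yt} \ge c \cosh p$, with a constant $c > 0$, in an open coordinate rectangle with sides $\ell$ and $T$. We claim that
\begin{equation}
c \, \ell \, T \le 2 \sqrt2 \, \pi^2 . \label{e12}
\end{equation}
We use the method of test functions \cite{MP}. After shrinking the rectangle, we may assume that the differential inequality holds on $[0,\ell] \times [0,T]$. For $\chi = \sin^2 (\pi Y/\ell) \sin^2 (\pi t/T)$, two integrations by parts give
\[
c \iint \Bigl( 1 + \frac{p^2}{2} \Bigr) \chi \le \iint p \, \chi_{Yt} \le \frac{c}{2} \iint p^2 \chi + \frac{1}{2c} \iint \frac{\chi_{Yt}^2}{\chi} .
\]
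Since $\iint \chi = \ell T/4$ and $\iint \chi_{Yt}^2/\chi = 4\pi^4/(\ell T)$, the claim follows.

Now let $\beta \le 0$. Suppose that $m(x,0) < 0$ on a bounded interval $I$, and that the solution exists for $0 \le t \le T$. In the variables $Y,t$, the characteristics from $I$ fill a rectangle with sides $\ell = \int_I \sqrt{-m(x,0)} \, dx$ and $T$. We cannot apply \eqref{e12} to the whole rectangle, because $P$ may vanish when $\beta = -1$. In that case, however, the zeros of $P = b(1+w)$ obey two rules. First, $w$ is strictly decreasing in $Y$, because $4W = M - E^2 < 0$. Second, $P_t = -a = b > 0$ at every zero of $P$.

Let $(Y_0,t_0)$ be the center of the rectangle. If $P(Y_0,t_0) \ge 0$, the two rules give $P > 0$ in the quarter $Y < Y_0$, $t > t_0$. If $P(Y_0,t_0) < 0$, they give $P < 0$ in the quarter $Y > Y_0$, $t < t_0$. For $\beta = 0$, we have $P = b > 0$ everywhere. In all cases $p_{Yt} = \cosh p$ holds in a quarter of the rectangle, and \eqref{e12} yields
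\begin{equation}
T \int_I \sqrt{-m(x,0)} \, dx \le 8 \sqrt2 \, \pi^2 . \label{e13}
\end{equation}
By \eqref{e8} and \eqref{e13}, every global solution with $\beta \le 0$ has $m \ge 0$ everywhere.

Next, we show that $m \ge 0$ bounds the slope of a bounded profile when $\beta \le 0$. At a fixed time, we have $4 w_x \ge - (1+\beta w^2)^2$. For $\beta = -1$, comparison with the constants $\pm 1$ shows that the inequality $w \ge 1$ would persist to the right, and that $w \le -1$ would persist to the left. Both are impossible for bounded $u$, so $1 + \beta w^2 > 0$. Consider
\[
H = u + \frac{2 w^2}{1 + \beta w^2} , \qquad H_x = \frac{w \, m}{(1+\beta w^2)^2} .
\]
If $w(x_0) > 0$, then $H$ does not decrease between $x_0$ and the next zero of $w$ on the right. If there is no such zero, $w$ tends to zero along a sequence $x_n \to +\infty$, because $u$ is bounded. In either case $H(x_0) \le \sup u$. If $w(x_0) < 0$, we argue in the same way to the left. Consequently,
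\begin{equation}
u_x^2 \le \frac{d}{2 - \beta d} , \qquad d = \sup_x u - \inf_x u . \label{e14}
\end{equation}

For the rest of this section $\beta = -1$. Let $u$ be a global solution. By \eqref{e14}, $\sup |u_x| < 1$ on every strip. Hence $q$ is defined everywhere, and we may fix the parameter by
\begin{equation}
y = \int_0^{x(y,0)} \bigl( 1 + u_x(x',0) \bigr)^2 dx' , \label{e15}
\end{equation}
which makes $q(y,0) = 0$. The function $r = (1-w)/(1+w) = 1 - 2a/P$ is positive and bounded on strips, and
\begin{equation}
v = \frac{q_t + 1 - r}{2} , \qquad a = \frac{1-r}{2} \, e^{q/2} , \qquad b = \frac{1+r}{2} \, e^{q/2} . \label{e16}
\end{equation}
In particular, $q_t$ is bounded on strips. From $r_y = -2W/P^2$, $E = rP^2$ and $r_t = -2vr - (1-r)^2/2$, we obtain the Riccati equations
\begin{gather}
2 r_y = e^q r^2 - M e^{-q} , \label{e17} \\
2 r_t = r^2 - 2 q_t r - 1 . \label{e18}
\end{gather}
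They play the role of the B\"{a}cklund transformation in \cite{S}.

To invert the construction, take a continuous function $M \ge 0$ and a real solution $q$ of \eqref{e10} on $\R \times [0,\infty)$, with $q(y,0) = 0$ and with $q_t$ bounded on strips. Then $q$ is $C^1$ and bounded on strips. We show that the system \eqref{e17}--\eqref{e18} has exactly one positive solution on the half-plane.

Fix $t$, and let $C = \sup_y |q_t|$. The variable $\xi = \int_0^y e^q dy'$ runs over the whole line. The equation \eqref{e17} becomes
\begin{equation}
2 r_\xi = r^2 - M e^{-2q} , \qquad \text{or, by \eqref{e10},} \qquad 2 ( r - q_t )_\xi = r^2 - 1 . \label{e19}
\end{equation}
Let $r_n$ be the solution which vanishes at $\xi = n$. The first form gives $2r_\xi \le r^2$, so $r_n \ge 0$ for $\xi \le n$. The second form gives $r_n - q_t \le C + 1$ for $\xi \le n$, because this difference is increasing wherever it exceeds $C+1$, and is at most $C$ at $\xi = n$. Thus $r_n$ exists on $(-\infty,n]$, and $0 \le r_n \le 2C+1$.

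Distinct solutions do not cross, so $r_n \le r_{n+1}$. The limit $r$ is a solution on $\R$ with $0 \le r \le 2C+1$. If $r$ had a zero, it would vanish everywhere to the right of that zero, since $2r_\xi \le r^2$. Then $(q_t)_\xi = 1/2$ on a half-line, which is impossible. Hence $r > 0$. If $r > \tilde r$ were two positive solutions on $\R$, their difference $\delta$ would satisfy $2 \delta_\xi = \delta (r + \tilde r) > \delta^2$ and would become infinite at a finite $\xi$. So \eqref{e17} has exactly one positive solution for each $t$.

Take this solution at $t = T$, and continue it to $0 \le t \le T$ by \eqref{e18}. The right-hand side of \eqref{e18} is negative for small $r \ge 0$ and positive for large $r$, so the continuation backward in time stays positive and finite. For $Z = 2 r_y - e^q r^2 + M e^{-q}$, the equations \eqref{e10} and \eqref{e18} give $Z_t = (r - q_t) Z$. Hence \eqref{e17} holds on the whole strip. By uniqueness at each $t$, the function $r$ does not depend on $T$, and it is bounded on strips.

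We now define $v,a,b$ by \eqref{e16}. The equations \eqref{e10} and \eqref{e17} give $v_y = e^q (1-r^2)/4 = ab$. The definition of $v$ gives $(b+a)_t = v(b+a) - a$, and \eqref{e18} gives $(b-a)_t = -v(b-a) - a$. Thus \eqref{e7} holds. Since $x_y = b^2 \ge e^q/4$, the map $y \mapsto x$ is a diffeomorphism of $\R$ for each $t$. With $x(0,0) = 0$, we obtain a global solution of \eqref{e3}. It satisfies \eqref{e9} and \eqref{e15}, so it leads back to the given $q$ and $M$. If $q$ came from a global solution, the uniqueness of $r$ shows that we recover that solution.

In the variables of the equation \eqref{e1}, we have proved the following.

\begin{theorem} \label{t1}
Every global solution of \eqref{e1} satisfies
\[
|u_x| < 1 , \qquad m = (1-u_x^2)^2 + 4 u_{xx} \ge 0 .
\]
The relations $x_t = u^2$, $e^q = (1+u_x)^2 x_y$, $M = m x_y^2$ and \eqref{e15} define a bijection from the set of all global solutions onto the set of pairs $(M,q)$ such that $M(y) \ge 0$ is continuous, $q$ is a real solution of \eqref{e10} on $\R \times [0,\infty)$, $q(y,0) = 0$, and $q_t$ is bounded on strips. The inverse map is
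\begin{equation}
u = \frac{q_t - 1 - r}{2} , \qquad x_y = \frac{(1+r)^2}{4} \, e^q , \qquad x_t = u^2 , \qquad x(0,0) = 0 , \label{e20}
\end{equation}
where $r$ is the only solution of \eqref{e17} which is positive for all $y$.
\end{theorem}

In particular, the global solutions for which $m(x,0)$ lies between two positive constants correspond bijectively to the real solutions of $p_{Yt} = \sinh p$ on $\R \times [0,\infty)$ with $p$ and $p_t$ bounded on strips. Indeed, $M$ then lies between positive constants, and \eqref{e11}, with $Y(0) = 0$, is inverted by $M = e^{-2p(Y,0)}$, $dy = e^{p(Y,0)} dY$ and $q = p - p(Y,0)$.

\section{Breaking} \label{s3}

We consider the equation \eqref{e3} with initial data $u_0 \in C^2(\R)$ of two kinds.
\begin{itemize}
\item \emph{Decaying data}, for any $\beta$: $u_0 \in H^1(\R)$, and $u_0' \to 0$ at infinity. We look for solutions whose $H^1$ norm is bounded on compact time intervals.
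\item \emph{Periodic data}, for $\beta \le 0$: $\langle u_0 - (1+\beta u_0) (u_0')^2 \rangle = 0$, where the brackets denote the mean over a period. We look for solutions with the same period. Integration of \eqref{e3} shows that the constraint is necessary.
\end{itemize}
We write $m_0 = m(\cdot,0)$ and now take $x(y,0) = y$, so that $(v,a,b) = (u_0,u_0',1)$ at $t = 0$. The plan is to solve \eqref{e7} for all time, allowing $b$ to vanish. Characteristic variables were used in this way in \cite{BC} for the Camassa--Holm equation, and in \cite{GY} for the periodic case of \eqref{e2} with $\alpha = 0$. We need two consequences of \eqref{e7},
\begin{equation}
(a^2)_t = (v^2)_y , \qquad (b^2)_t = - ( 2v + \beta v^2 )_y . \label{e21}
\end{equation}

In the periodic case, we define $v$ in terms of $a$ and $b$ by
\[
v_y = ab - \langle ab \rangle , \qquad \langle v ( b^2 - \beta a^2 ) \rangle = \langle a^2 \rangle .
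\]
The first two equations of \eqref{e7} become an ordinary differential equation in the Banach space of continuous periodic pairs $(a,b)$. Its right-hand side is smooth where $\langle b^2 - \beta a^2 \rangle > 0$. Along its solution $\langle ab \rangle_t = 0$, so $\langle ab \rangle = 0$ and \eqref{e7} holds. The constraint on $u_0$ gives $v(\cdot,0) = u_0$.

By \eqref{e21}, $\langle a^2 \rangle$ and $\langle b^2 \rangle$ are constant. They bound the oscillation of $v$, and they fix the mean of $v$ with the nonnegative weight $b^2 - \beta a^2$. Hence $v$ is uniformly bounded, $a$ and $b$ grow at most exponentially, and the solution exists for all $t$. Every periodic solution of \eqref{e3} leads to the same ordinary differential equation, which gives uniqueness.

In the decaying case, we differentiate the last equation of \eqref{e7} in $t$:
\begin{equation}
(v_y)_t = v + N , \qquad N = v ( b^2 - 1 ) - ( 1 + \beta v ) a^2 . \label{e22}
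\end{equation}
Let $\| \cdot \|$ be the norm of $L^2(\R)$ at fixed $t$, and let $[\, \cdot \,]$ be the norm of $L^2(0,T)$ at fixed $y$. If $N$ is regarded as given, the unitary Fourier transform in $y$ solves \eqref{e22} uniquely:
\[
\hat v(\omega,t) = e^{-it/\omega} \Bigl( \hat v(\omega,0) + \frac{1}{i\omega} \int_0^t e^{it'/\omega} \hat N(\omega,t') \, dt' \Bigr) .
\]
For $0 \le t \le T$, it follows that
\begin{equation}
\| v(t) \| \le \| v(0) \| + \int_\R [N] \, dy , \qquad
\| v_y(t) \| \le \| v_y(0) \| + \int_0^T \| N \| \, dt . \label{e23}
\end{equation}
The second bound is immediate. The first is a dual smoothing estimate, obtained by the device of \cite{KPV}: we write $\hat N$ as an integral over $y$, apply Minkowski's inequality, substitute $\tau = 1/\omega$, so that $|d\tau| = d\omega/\omega^2$, and use Plancherel's theorem in time. The same bounds on subintervals show that $v \in C([0,T];H^1)$ when the right-hand sides are finite.

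We first solve \eqref{e7} locally, for any data such that $v \in H^1$, the functions $a$ and $b-1$ are bounded, continuous and square integrable, and $v_y = ab$. Let $T \le 1$, and let $v$ belong to a fixed large ball of $C([0,T];H^1)$. Find $a$ and $b$ from their linear equations. Gronwall's inequality gives
\begin{equation}
|a| + |b-1| \le C h , \qquad h(y) = |a(y,0)| + |b(y,0)-1| + \int_0^T |v| \, dt , \label{e24}
\end{equation}
and the norms of $h$ in $L^2$ and $L^\infty$ are at most $C$. Here $C$ depends only on the ball and on the norms of the data. For two elements of the ball, with differences denoted by $\delta$, we similarly get $|\delta a| + |\delta b| \le C \int_0^T |\delta v| \, dt$. With $h$ and $|v|$ summed over both elements, this gives
\[
|N| \le C h ( h + |v| ) , \qquad
|\delta N| \le C h |\delta v| + C ( h + |v| ) \int_0^T |\delta v| \, dt .
\]
By the Cauchy--Schwarz inequality, both integrals in \eqref{e23} are at most $C \sqrt T$ for $N$, and at most $C \sqrt T \sup_t \| \delta v \|_{H^1}$ for $\delta N$. Hence solving the linear equation \eqref{e22} defines a contraction for small $T$. At its fixed point $(v_y - ab)_t = 0$, so \eqref{e7} holds. The same estimates give uniqueness in $L^\infty(0,T;H^1)$. The symmetry $(y,t,a) \mapsto (-y,-t,-a)$ gives the solution for small negative $t$.

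We return to the data $(u_0,u_0',1)$. Integration of the first identity \eqref{e21} shows that
\begin{equation}
K = \int_\R a^2 dy = \int_\R (u_0')^2 dx \quad \text{is constant}, \qquad
\int_0^T v(y,t)^2 dt \le K \quad \text{for all } y . \label{e25}
\end{equation}
For the second assertion we integrate over $(-\infty,y) \times (0,T)$. Let $T$ range over a bounded interval of existence. By \eqref{e25} and Gronwall's inequality, $a$ and $b$ are uniformly bounded, and $[1+\beta v] \le C$. The equations for $b$ and $a^2$ then give
\[
\sup_t |b-1| \le C [a] , \qquad \sup_t a^2 \le (u_0')^2 + C [v] [a] ,
\]
whence $[N] \le C (u_0')^2 + C [v] [a]$. Since $\int [a]^2 dy = KT$, the first bound \eqref{e23} yields
\[
\| v(T) \|^2 \le C + C \int_0^T \| v(t) \|^2 dt .
\]
Therefore $\|v\|$ stays bounded, and so do $\|v_y\| = \|ab\|$, $\|a\|$ and $\|b-1\|$. The solution of \eqref{e7} thus exists for all $t \ge 0$. By \eqref{e24}, $(a,b) \to (0,1)$ as $|y| \to \infty$, uniformly on compact time intervals.

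Any solution of \eqref{e3} in our class leads to this solution of \eqref{e7}. Indeed, on a strip its function $v$ is bounded and tends to zero as $|y| \to \infty$ for each $t$. Then \eqref{e24} and dominated convergence show that $b$ lies between positive constants. Hence $v \in L^\infty(0,T;H^1)$, and the uniqueness proved above applies.

For both kinds of data, $v_y = ab$ is continuous, so $a,b \in C^1$. Let $T_* \in (0,\infty]$ be the first time at which $b$ has a zero. On $[0,T_*)$ we obtain the unique solution of the Cauchy problem for \eqref{e3}. If $T_* < \infty$, then $b(y_0,T_*) = 0$ for some $y_0$. There $a \ne 0$, because a nonzero solution of a linear homogeneous system cannot vanish. Thus $u$ stays bounded, while $|u_x| = |a/b| \to \infty$ along this characteristic. We say that the solution \emph{breaks} at $T_*$.

If $\beta \le 0$ and $m_0 \ge 0$, then $m \ge 0$ by \eqref{e8}, and \eqref{e14} excludes breaking. If $m_0$ is negative somewhere, \eqref{e13} applies. This completes the proof of the following criterion.

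\begin{theorem} \label{t2}
Let $\beta = -1$ or $\beta = 0$. For decaying or periodic data, the Cauchy problem for \eqref{e3} has a unique maximal solution. It is global if and only if
\[
m_0 = \bigl( 1 + \beta (u_0')^2 \bigr)^2 + 4 u_0'' \ge 0 \quad \text{for all } x .
\]
Otherwise it breaks, and for every interval $I$ on which $m_0 < 0$ we have
\[
T_* \le 8 \sqrt2 \, \pi^2 \Bigl( \int_I \sqrt{-m_0} \, dx \Bigr)^{-1} .
\]
\end{theorem}

By the symmetry $(x,t) \mapsto (-x,-t)$, the same criterion holds for negative times. As an example, take the equation \eqref{e1} with $u(x,0) = -1 + A e^{-x^2}$ and $A > 0$. Here $m_0(0) = 1 - 8A$, and $m_0 \ge 1 - 8A e^{-x^2} + 8A(2-A) x^2 e^{-x^2}$. The solution is therefore global exactly when $A \le 1/8$.

\section{Extras} \label{s4}

We add three results: the continuation of solutions after breaking, the necessity of $m_0 \ge 0$ for $\beta = 1$, and the sharp threshold for its sufficiency.

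Every solution constructed in Section~\ref{s3} extends to all $t \ge 0$ as a weak solution. Put $x = y - \int_0^t (2v + \beta v^2) \, dt'$. Then $x_y = b^2$ and $v_y = ab$, so $v$ is constant on every $y$-interval on which $x$ is constant. Hence $u(x,t) = v(y,t)$ defines a continuous function. The image of the set $b = 0$ has measure zero, $u_x = a/b$ outside this image, and $u(\cdot,t) \in H^1_{\mathrm{loc}}$. Almost everywhere on the set $b = 0$ in the $(y,t)$-plane, we have $(1+\beta v) a = -b_t = 0$. For a test function $\varphi(x,t)$, the identity $\iint ( ab \, \varphi(x(y,t),t) )_t \, dy \, dt = 0$ therefore becomes
\[
\iint \Bigl( u_x \varphi_t - (2u + \beta u^2) u_x \varphi_x + \bigl( u - (1+\beta u) u_x^2 \bigr) \varphi \Bigr) dx \, dt = 0 ,
\]
which is the weak form of \eqref{e3}.

From now on $\beta = 1$, and the data are decaying. The function $q$ is complex, so we use the real variables defined by $b + ia = \sqrt E \, e^{i\theta}$. Here $E > 0$, $\theta \to 0$ as $|y| \to \infty$, and $|\theta| < \pi/2$ for $t < T_*$. From \eqref{e7} and \eqref{e8},
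\begin{equation}
\theta_t = v + \sin^2 \theta , \qquad \theta_y = \frac{M - E^2}{4E} , \qquad ( \log E )_t = - \sin 2\theta . \label{e26}
\end{equation}

Suppose that $T_* = \infty$. The first equation \eqref{e26} gives $2 \theta_t \sin^2 \theta \ge \sin^4 \theta - v^2$. By \eqref{e25}, $\int_0^\infty \sin^4 \theta \, dt \le K + \pi$ for each $y$. Also, $\theta$ is uniformly continuous in $t$, because $\theta_t$ is the sum of a square integrable function and a bounded one. Hence $\theta(y,t) \to 0$ as $t \to \infty$.

If $M < 0$ on an interval $[y_1,y_2]$, then $\theta$ is monotone in $y$ there. So $|\theta| \le \pi/6$ on the whole interval for all large $t$. For $p = \log ( E/\sqrt{-M} )$, with $Y$ from \eqref{e11}, the equations \eqref{e26} give
\[
p_{Yt} = \cos 2\theta \, \cosh p \ge \tfrac12 \cosh p
\]
in an infinite half-strip. This contradicts \eqref{e12}. Thus $m_0 \ge 0$ is necessary for global existence when $\beta = 1$ as well.

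Now let $m_0 \ge 0$, and put $\rho = \sqrt M / E$, so that $\theta_y = E (\rho^2 - 1)/4$. The density
\[
\sigma = \tfrac12 E ( \rho - 1 )^2 = E + 2 \theta_y - \sqrt M
\]
satisfies $\sigma_t = 2 ( \sin^2 \theta )_y$. Therefore
\begin{equation}
S = \int_\R \sigma \, dy = \int_\R \frac{( 1 + u_x^2 - \sqrt m )^2}{2 ( 1 + u_x^2 )} \, dx \label{e27}
\end{equation}
is conserved. It may be infinite, and it vanishes only for $u = 0$.

We combine $K$ and $S$ by completing a square, in the manner of Bogomolny \cite{B}. For $k \ge 0$, $s = |\sin\theta|$ and $R = \sqrt{k^2 + s^2}$, comparison of the powers of $\rho$ shows that
\begin{equation}
a^2 + \frac{k^2}{2} \sigma = 2 ( \pm sR - s^2 ) \theta_y + \frac{E}{4} \bigl( ( R \mp s ) \rho - ( R \pm s ) \bigr)^2 . \label{e28}
\end{equation}
Suppose that the solution breaks, with $\theta(y_0,T_*) = \pi/2$. At $t = T_*$, we integrate \eqref{e28} with the upper signs over $y < y_0$, and with the lower signs over $y > y_0$. If $\theta(y_0,T_*) = -\pi/2$, we interchange the signs. The two squares cannot both vanish at $y_0$, since that would require $\rho = -1$. Hence
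\begin{equation}
K + \frac{k^2}{2} S > 4 \int_0^{\pi/2} sR \, d\theta = 2k + 2 ( 1 + k^2 ) \arccot k , \label{e29}
\end{equation}
where the term with $S$ is absent for $k = 0$. We choose $k = \cot (S/4)$ if $S < 2\pi$, and $k = 0$ otherwise. It follows that breaking requires $K > K_*(S)$, where
\begin{equation}
K_*(S) =
\begin{cases}
S/2 + 2 \cot (S/4) , & 0 < S < 2\pi , \\
\pi , & 2\pi \le S \le \infty .
\end{cases} \label{e30}
\end{equation}
This function is nonincreasing, so $K_*(S) \ge \pi$.

To see that the threshold is sharp, we prescribe the state at the moment of breaking. We take $a = \sin\theta$ and $b = \cos\theta$, so that $E = 1$, $M = 1 + 4\theta_y$, and
\[
K = \int \sin^2 \theta \, dy , \qquad S = \frac12 \int \bigl( \sqrt{1 + 4\theta_y} - 1 \bigr)^2 dy .
\]
Both functionals are continuous in $\theta \in H^1$ on the set $\theta_y \ge -1/4$. Fix $k > 0$, and solve $4\theta_y = \rho^2 - 1$ with $\theta(0) = \pi/2$, where $\rho = (R+s)/(R-s)$ for $y < 0$ and $\rho = (R-s)/(R+s)$ for $y > 0$. The solution is positive, decays exponentially at both ends, and has $\inf \theta_y > -1/4$. For it,
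\[
S = 4 \int_0^{\pi/2} \frac{s}{R} \, d\theta = 4 \arccot k .
\]
The squares used in deriving \eqref{e29} vanish, so $K = K_*(S)$.

We insert a short plateau at the maximum, cut off the tails and mollify. This gives smooth compactly supported $H^1$ approximations, with $\theta \ge 0$, $\max \theta = \pi/2$ and $\theta_y > -1/4$. Their values $(K,S)$ approach any given point of the curve \eqref{e30} with $S \le 2\pi$.

Let $\chi \ne 0$ be smooth and compactly supported, with $0 \le \chi \le 1/8$. To reach the points with $S > 2\pi$, we take $k$ small and add a translate of $\varepsilon \chi(y/\lambda) \sin (y/\varepsilon)$, placed to the right of the support of $\theta$. As $\varepsilon \to 0$, its contribution to $K$ tends to zero, while its contribution to $S$ tends to a fixed positive multiple of the free parameter $\lambda$.

In every case we finally add, further to the right, a translate of $-\varepsilon \chi(y/\mu)$, with $\mu$ chosen so that $\int \sin 2\theta \, dy = 0$. Then $\mu$ is of order $1/\varepsilon$, and this term changes $K$ and $S$ by $O(\varepsilon)$. For small $\varepsilon$, the inequality $\theta_y > -1/4$ is preserved.

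Now $v = \int_{-\infty}^y ab \, dy'$ has compact support, and the local result of Section~\ref{s3} solves \eqref{e7} with these data at $t = 0$. On the compact set where $b(y,0) = 0$, we have $a = 1$ and $v \ge 0$, so $b_t < 0$. Hence $b > 0$ for all $y$ and all small $t < 0$. The state at any such time gives decaying data for \eqref{e3}, with $m_0 > 0$ and with the same $K$ and $S$, whose solution breaks. We have thus obtained the following result.

\begin{theorem} \label{t3}
Let $\beta = 1$, and let $u_0 \ne 0$ be decaying data. The Cauchy problem for \eqref{e3} has a unique maximal solution. If $m_0 < 0$ somewhere, the solution breaks. If $m_0 \ge 0$ and $K \le K_*(S)$, it is global. In particular, for $\int (u_0')^2 dx \le \pi$, it is global if and only if $m_0 \ge 0$. Every point of the curve $K = K_*(S)$, $0 < S < \infty$, is a limit of values $(K,S)$ of data with $m_0 > 0$ whose solutions break.
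\end{theorem}

\section{Conclusion} \label{s5}

The relation between the equation \eqref{e1} and the sine-Gordon equation, found locally in \cite{S}, holds in a real and global form. The single equation \eqref{e10} covers all signs of $m$, including its zeros. Its cosh-Gordon regions force wave breaking. When there are no such regions, positivity fixes the constant of the B\"{a}cklund transformation, and the formulas \eqref{e20} give every global solution of \eqref{e1} exactly once.

Three questions remain open here. We have not found the best constant in the bound \eqref{e13}. For $\beta = 1$, we have not decided which individual data with $m_0 \ge 0$ and $K > K_*(S)$ lead to breaking. Nor have we treated the periodic problem for $\beta = 1$, for which our proof of the time-integrated bound \eqref{e25} does not apply.

\end{document}
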